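\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{notation}[para]{Notation}
\newtheorem{definition}[para]{Definition}
\newtheorem{defrem}[para]{Definitions and Remarks}
\newtheorem{remark}[para]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\numberwithin{equation}{para}
\newtheorem{claim}[equation]{}

\newcommand\chibar{\overline\chi}
\newcommand\FF{\mathbf F}
\newcommand\ZZ{\mathbf Z}
\newcommand\HH{\mathbf H}
\newcommand\calC{\mathcal C}
\newcommand\calN{\mathcal N}
\newcommand\calU{\mathcal U}
\newcommand\tK{\widetilde K}
\DeclareMathOperator{\rk}{rk}
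\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Submanifolds carrying a subgroup]{The optimal homological bound for submanifolds carrying a subgroup of a 3-manifold group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a prime $p$, a simple $3$-manifold $Y$, and a finitely generated, freely indecomposable group $A\le\pi_1(Y)$ whose mod $p$ first homology has dimension $\eta$. If $Y$ is closed, assume that $\dim H_1(Y;\FF_p)\ge\max(3,4\eta-2)$. We prove that $A$ is carried by a compact submanifold $Z$ with non-empty incompressible boundary such that $\chi(Z)\ge1-\eta$ and $\dim H_1(Z;\FF_p)\le4\eta-3$.

Guzman and Shalen proved this for $p=2$, with quadratic functions of $\eta$ in the hypothesis and in the conclusion. We show that our linear bounds are best possible for every $p$ and every $\eta\ge2$. They come from a stronger fact: $\pi_1(Z)$ is generated by $A$ and at most $-3\chi(A)$ further elements.
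\end{abstract}

\maketitle

\section{Introduction}

The main theorem of \cite{GS} concerns a finitely generated, freely indecomposable subgroup $A$ of the fundamental group of a simple $3$-manifold $Y$. Write $\eta=\dim H_1(A;\FF_2)$. Guzman and Shalen prove that if $Y$ has non-empty boundary, or if
$$\dim H_1(Y;\FF_2)\ge3\eta^2-4\eta+4,$$
then $A$ is carried by a compact, connected submanifold $Z$ with non-empty incompressible boundary, for which $\chi(Z)\ge1-\eta$ and
$$\dim H_1(Z;\FF_2)\le3\eta^2-4\eta+1.$$
(We keep their terminology. A \emph{simple} $3$-manifold is a compact, connected, orientable, irreducible, boundary-irreducible one whose fundamental group is infinite and contains no copy of $\ZZ^2$. A \emph{freely indecomposable} group is one that is neither trivial, nor infinite cyclic, nor a non-trivial free product. To say that $Z$ \emph{carries} $A$ is to say that some conjugate of $A$ lies in the image of $\pi_1(Z)$.)

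This theorem grew out of work of Agol, Culler and Shalen \cite{ACS} and of Culler and Shalen \cite{CS}, in which an embedded incompressible surface is produced from a singular one. For a closed $Y$, that work yields an incompressible surface of genus at most $\eta$ as soon as $\dim H_1(Y;\FF_2)\ge\max(3\eta-1,6)$; see \cite[Proposition A]{GS}. It says nothing about the position of the surface relative to $A$. The theorem of \cite{GS} supplies this information, under a quadratic hypothesis. All three papers use towers of double coverings, and so are tied to the prime $2$.

Our main result shows that linear bounds suffice, and that any prime may be used. A somewhat more precise version is Theorem \ref{main}.

\begin{TheoremA}
Fix a prime $p$ and a simple $3$-manifold $Y$. Let $A\le\pi_1(Y)$ be finitely generated and freely indecomposable, and write $\eta=\dim H_1(A;\FF_p)$. If $Y$ is closed, assume that
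$$\dim H_1(Y;\FF_p)\ge\max(3,4\eta-2).$$
Then $\inter Y$ contains a compact, connected $3$-manifold $Z$ which carries $A$ and has the following properties:
\begin{itemize}
\item $\partial Z$ is a non-empty incompressible surface in $Y$;
\item $\chi(Z)\ge1-\eta$; and
\item $\dim H_1(Z;\FF_p)\le4\eta-3$.
\end{itemize}
\end{TheoremA}

The hypotheses force $\eta\ge2$. For $p=2$, the hypothesis on a closed $Y$ is therefore always strictly weaker than the one in \cite{GS}, and the homological conclusion is strictly stronger whenever $\eta\ge3$. The next result, proved as Theorem \ref{sharp}, shows that none of the three bounds can be improved for any $p$ or any $\eta\ge2$.

\begin{TheoremB}
For every prime $p$ and every $\eta\ge2$ there exist a finitely generated, freely indecomposable group $A$ with $\dim H_1(A;\FF_p)=\eta$, and simple $3$-manifolds $Y_0$ and $Y_1$ whose fundamental groups contain $A$, with the following properties.
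\begin{enumerate}
\item $\partial Y_0\ne\emptyset$, and every compact, connected $3$-manifold $Z\subset\inter Y_0$ which carries $A$ and has incompressible boundary in $Y_0$ satisfies $\chi(Z)=1-\eta$ and $\dim H_1(Z;\FF_p)=4\eta-3$.
\item $Y_1$ is closed, $\dim H_1(Y_1;\FF_p)=4\eta-3$, and $A$ is not carried by any compact, connected $3$-manifold with non-empty incompressible boundary in $Y_1$.
\end{enumerate}
\end{TheoremB}

Theorem A is deduced from a statement that makes no mention of homology, proved as Theorem \ref{structure}. We write $\chibar=-\chi$.

\begin{TheoremC}
Let $Y$ be simple, and let $A\le\pi_1(Y)$ be finitely generated and freely indecomposable. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item There is a compact, connected $3$-manifold $Z\subset\inter Y$, whose (possibly empty) boundary is incompressible in $Y$, such that $\chibar(Z)\le\chibar(A)$ and a conjugate of $\pi_1(Z)$ is generated by $A$ and at most $3\chibar(A)$ further elements.
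\item $Y$ is closed, and a finite-index subgroup of $\pi_1(Y)$ is generated by $A$ and at most $2\chibar(A)$ further elements.
\end{enumerate}
\end{TheoremC}

Under the hypotheses of Theorem A it is (i) that holds. So the rank of $\pi_1(Z)$ is bounded as well, and the same $Z$ has small homology at all primes. In Corollary \ref{kfree} we obtain, for every prime, a dichotomy between $k$-freeness and the existence of incompressible surfaces of small genus, of the kind that \cite{ACS} and \cite{CS} provide for $p=2$.

The proof of Theorem C uses no towers. Unlike the arguments of \cite{GS}, it relies on hyperbolization and tameness. It has three steps.

First, least-area surfaces are used to find a submanifold $Z$ carrying $A$ such that $\pi_1(Z)$ is generated by elements $g$ with $A\cap gAg^{-1}\ne1$. There may be a great many double cosets of such elements, and the problem is to make do with few generators.

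Second, we enlarge $A$ within $\pi_1(Z)$. If $B$ is the subgroup reached so far, we look for two elements, each conjugating $B$ to a subgroup that meets $B$ non-trivially, whose adjunction lowers $\chibar(B)$. When no such pair exists we call $B$ tight. Reaching a tight subgroup costs at most $2(\chibar(A)-\chibar(B))$ generators. If $\chibar(B)=0$ we have Alternative (ii). Otherwise, a dimension count for $\ell^2$-cocycles shows that the translates of the limit set of $B$ meet in a very restricted pattern: two of them meet at most in the endpoints of one axis, and three of them meet pairwise only if they all share one axis.

Third, each translate that meets the limit set of $B$ joins the endpoints of an axis through the domain of discontinuity of $B$. By the second step, the translates belonging to different axes are disjoint. They therefore give disjoint, non-parallel simple closed curves on the conformal boundary of $B$, and there is room for only $3\chibar(B)$ such curves. Each class of axes costs one more generator, for a total of at most $3\chibar(A)$.

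Several of the tools are borrowed. The first step rests on the work of Freedman, Hass and Scott \cite{FHS}, and on a variant of a compression lemma from \cite{GS}. The use of cocycles with values in the algebra of affiliated operators to study intersections of conjugates is due to Peterson and Thom \cite{PT}. The construction of $\ell^2$-cocycles from Lipschitz functions at infinity is in the spirit of Bourdon and Pajot \cite{BP}. In the examples, we prove that a subgroup survives a Dehn filling by a convexity argument of the type used by Cooper and Long \cite{CL}.

Section \ref{prelim} collects background. The three steps occupy Sections \ref{area}, \ref{cocycles} and \ref{axes}, and they are assembled in Section \ref{proof}. Section \ref{examples}, which depends only on Section \ref{prelim}, contains the examples.

\section{Preliminaries}\label{prelim}

\begin{notation}\label{notation}
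For a space or group $X$ we set $\chibar(X)=-\chi(X)$ and $\rk_p(X)=\dim H_1(X;\FF_p)$. We write ${}^gB=gBg^{-1}$. If $B$ is a subgroup of a finitely generated group $H$, then $d(H|B)$ denotes the least number of elements which, together with $B$, generate $H$. For finitely generated groups $A\le B\le H$ we have
$$d(H|A)\le d(H|B)+d(B|A)\quad\text{and}\quad\rk_p(H)\le\rk_p(B)+d(H|B).$$
We pass freely between smooth and PL structures on $3$-manifolds.
\end{notation}

\begin{defrem}\label{admissible}
A simple $3$-manifold $Y$ is aspherical, and all its boundary components have genus at least $2$. Hence $\chibar(Y)=\chibar(\partial Y)/2\ge0$, with equality exactly when $Y$ is closed.

A closed surface in $\inter Y$ is \emph{incompressible} if its components are $\pi_1$-injective and none is a sphere. We call a compact, connected $3$-manifold $Z\subset\inter Y$ \emph{admissible} if $\partial Z$ is incompressible in $Y$. We allow $\partial Z=\emptyset$, in which case $Z=Y$. An admissible submanifold is $\pi_1$-injective and simple \cite[Section 2]{GS}, and an admissible submanifold of $Z$ is admissible in $Y$. The images of $\pi_1(Z)$ in $\pi_1(Y)$, for the various choices of base path, will be called \emph{$Z$-subgroups}.
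\end{defrem}

\begin{para}\label{kleinian}
For a torsion-free Kleinian group $G$, let $\Lambda(G)$ and $\Omega(G)$ denote the limit set and the domain of discontinuity, and set $X_G=(\HH^3\cup\Omega(G))/G$. The group is \emph{convex cocompact} if $X_G$ is compact. By the hyperbolization theorems of Thurston and Perelman (see \cite{Morgan}, \cite{AFW}), every simple $3$-manifold $Y$ is homeomorphic to $X_G$ for some non-elementary convex cocompact group $G$, which we identify with $\pi_1(Y)$. We then say that $G$ \emph{uniformizes} $Y$. We shall use the following facts about such a group.
\begin{enumerate}[({K}1)]
\item Every non-trivial element of $G$ is loxodromic, and lies in a unique maximal cyclic subgroup $C$. This subgroup is the centralizer of the element, and is its own normalizer. We write $\Fix C$ for its pair of fixed points in $S^2$.
\item A finitely generated subgroup $B\le G$ is convex cocompact unless $Y$ is closed and $B$ is a \emph{virtual fiber group}. In the latter case there are a finite-index subgroup $G_0\le G$ and a normal subgroup $B_0$ of $G_0$ such that $B_0\le B$ and $G_0/B_0\cong\ZZ$. This follows from tameness \cite{Agol}, \cite{CG} and the covering theorem \cite{Canary}.
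\item If $B\le G$ is convex cocompact and freely indecomposable, then $X_B$ is simple, by the Loop Theorem. Hence the components of $\Omega(B)$ are simply connected, and $\Lambda(B)$ is connected.
\item If $B,B'\le G$ are convex cocompact, then $\Lambda(B)\cap\Lambda(B')=\Lambda(B\cap B')$ \cite{SS}.
\item Every non-trivial finitely generated subgroup $B\le G$ is the fundamental group of a compact, orientable, irreducible, aspherical core of $\HH^3/B$ \cite{Scott}. If $B$ is freely indecomposable, this core is simple. In that case, either $Y$ is closed, $B$ has finite index and $\chibar(B)=0$; or else the core has non-empty boundary, so that $1\le\chibar(B)\le\rk_p(B)-1$ for every prime $p$.
\end{enumerate}
\end{para}

\begin{definition}\label{qnormal}
For a non-trivial subgroup $B$ of a torsion-free group $H$, set
$$\calC_H(B)=\{g\in H:B\cap{}^gB\ne1\}.$$
This is a union of double cosets $BgB$, and it contains $B$. As in \cite{PT}, we say that $B$ is \emph{q-normal} in $H$ if $\calC_H(B)$ generates $H$.
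\end{definition}

\begin{lemma}\label{indec}
If $B$ is freely indecomposable and q-normal in $H$, then $H$ is freely indecomposable.
\end{lemma}

\begin{proof}
Since $H$ contains $B$, it is not cyclic. Let $H$ act on the Bass--Serre tree of a free product decomposition. By the Kurosh subgroup theorem, $B$ fixes a vertex $v$. For $g\in\calC_H(B)$, a non-trivial element of $B\cap{}^gB$ fixes $v$ and $gv$. Edge stabilizers are trivial, so $gv=v$. Thus $H$ fixes $v$, and the decomposition is trivial.
\end{proof}

\begin{lemma}\label{proper}
Let $B$ be a subgroup of a Kleinian group $G$, and let $E\subset\HH^3$ be a closed $B$-invariant set with $E/B$ compact. Then:
\begin{enumerate}[(a)]
\item the set of $g\in G$ with $E\cap gE\ne\emptyset$ is a finite union of double cosets $BgB$;
\item if $g\in G$ and $B\cap{}^gB=1$, then $E\cap gE$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=BD$ with $D$ compact. The set $S=\{s\in G:D\cap sD\ne\emptyset\}$ is finite, and for $b,b'\in B$ we have $bD\cap gb'D\ne\emptyset$ if and only if $b^{-1}gb'\in S$. This gives (a). If $B\cap{}^gB=1$ then $(b,b')\mapsto b^{-1}gb'$ is injective, so only finitely many of the sets $bD\cap gb'D$ are non-empty. This gives (b).
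\end{proof}

The following is contained in \cite[Proposition B]{GS}, which refines a result of Shalen and Wagreich. We recall the argument.

\begin{proposition}\label{SW}
Let $Y$ be a closed, simple $3$-manifold, and let $B\le\pi_1(Y)$ be finitely generated. If $\rk_p(Y)\ge\max(3,\rk_p(B)+2)$, then $B$ has infinite index.
\end{proposition}

\begin{proof}
Some surjection $\pi_1(Y)\to(\ZZ/p\ZZ)^2$ kills $B$. By \cite[Lemma 1.5]{SW}, the corresponding covering space $Y'$ satisfies $\rk_p(Y')\ge2\rk_p(Y)-3\ge\rk_p(Y)$. So the hypothesis holds for $B\le\pi_1(Y')$, and the construction can be repeated indefinitely.
\end{proof}

\section{Least-area cores}\label{area}

The goal of this section is Proposition \ref{carrier}.

\begin{para}\label{FHS}
Let $B$ be a torsion-free convex cocompact group, and set $M=\HH^3/B$. We consider $\pi_1$-injective maps to $M$ from closed, connected, orientable surfaces of positive genus. Such a map has \emph{least area} if it minimizes area in its homotopy class. We need the following results.
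\begin{enumerate}[({L}1)]
\item Each homotopy class contains a least-area immersion \cite{SY}, \cite[Section 1]{FHS}.
\item A least-area immersion that is homotopic to an embedding $e$ either is an embedding, or doubly covers an embedded one-sided surface $F'$. In the latter case the image of $e$ bounds a twisted $I$-bundle over a surface isotopic to $F'$ \cite[Theorem 5.1]{FHS}.
\item Two least-area immersions that are homotopic to disjoint embeddings have disjoint or equal images \cite[Theorem 6.2]{FHS}.
\item The composition of a least-area immersion with a finite covering of its domain has least area \cite[Section 3]{FHS}.
\end{enumerate}
These results hold in compact manifolds with convex boundary \cite[Section 7]{FHS}. They apply to $M$ because $M$ retracts, without increasing distances, onto a compact core with smooth, strictly convex boundary.

A properly embedded plane in $\HH^3$ is \emph{minimizing} if each disk in it has least area among all singular disks with the same boundary. If a least-area immersion $F\to M$ lifts to an embedding of the universal cover of $F$, the resulting plane is minimizing. Indeed, $\pi_1(F)$ is residually finite, so any disk in the plane embeds in a finite cover of $F$. Replacing it by a disk of smaller area would contradict (L4), since $\pi_2(M)=0$.
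\end{para}

\begin{lemma}\label{core}
Let $B$ be a torsion-free, freely indecomposable, convex cocompact group with $\Omega(B)\ne\emptyset$. Then $M=\HH^3/B$ has a compact, connected submanifold $K$, of dimension $2$ or $3$, such that $\pi_1(K)\to\pi_1(M)$ is an isomorphism, and such that the frontier of the preimage $\tK\subset\HH^3$ of $K$ is a disjoint union of minimizing planes.
\end{lemma}

\begin{proof}
The manifold $M$ is the interior of the simple manifold $X_B$. Let $F_1,\dots,F_m$ be the components of $\partial X_B$, and let $f_i$ be a least-area immersion homotopic to a parallel copy of $F_i$ in $M$.

If $X_B$ is a product $F_1\times I$, then $f_1$ is an embedding by (L2), and we let $K$ be its image. If some $f_i$ doubly covers a one-sided surface, then by (L2) the manifold $X_B$ is a twisted $I$-bundle over that surface, and we let $K$ be the surface.

Otherwise each $f_i$ is an embedding. Its image $F_i'$ is parallel to $F_i$ \cite[Lemma 5.3]{Wald}; let $R_i$ be the product region between them. Since $X_B$ is not a product, $F_j$ cannot be homotoped into $F_i$ when $j\ne i$ \cite[Lemma 5.1]{Wald}. So the $F_i'$ are distinct, and by (L3) they are disjoint. For the same reason $F_j'\not\subset R_i$ when $j\ne i$. It follows that the $R_i$ are disjoint, and we let $K$ be the closure of $X_B-\bigcup R_i$.

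In each case the frontier planes of $\tK$ are minimizing by \ref{FHS}.
\end{proof}

\begin{lemma}\label{disjoint}
Let $B$ and $\tK$ be as in Lemma \ref{core}, and let $G$ be a Kleinian group containing $B$. If $g\in G$ and $B\cap{}^gB=1$, then $\tK\cap g\tK=\emptyset$.
\end{lemma}

\begin{proof}
By Lemma \ref{proper}, $\tK\cap g\tK$ is compact. Let $P$ and $P'$ be frontier planes of $\tK$ and $g\tK$ respectively. We show that they are disjoint, by the exchange argument of Meeks and Yau (see \cite[Section 1]{FHS}). The set $P\cap P'$ is compact. By the local structure of intersections of minimal surfaces, it is a finite graph in which every vertex has valence at least $2$, and the planes are transverse except at finitely many points. If the graph is non-empty, it contains a simple closed curve. This curve bounds disks $D\subset P$ and $D'\subset P'$, which have equal areas because both planes are minimizing. Choose a disk $D^+\subset P$ with $D\subset\inter D^+$. The singular disk $(D^+-D)\cup D'$ has the same area and boundary as $D^+$, but it has a fold. Rounding the fold reduces the area, a contradiction.

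Now suppose that $\tK\cap g\tK\ne\emptyset$. This compact set has a frontier point, which lies on a frontier plane $P$ of one of the two sets, and also lies in the other set. Since $P$ misses the frontier of the other set, $P\subset\tK\cap g\tK$. This contradicts compactness.
\end{proof}

The next lemma is a variant of \cite[Lemma 2.15]{GS}, in which we keep track of fundamental groups instead of homology.

\begin{lemma}\label{compress}
Let $Y$ be simple, and let $B\le W\le\pi_1(Y)$ with $B$ freely indecomposable. Suppose that some compact, connected $3$-manifold $T\subset\inter Y$ has the following property:
\begin{itemize}
\item[$(*)$] for some base path, the inclusion homomorphism $\pi_1(T)\to\pi_1(Y)$ has image in $W$, and maps some subgroup $B_T\le\pi_1(T)$ isomorphically onto $B$.
\end{itemize}
Then some admissible submanifold of $Y$ has Property $(*)$.
\end{lemma}

\begin{proof}
Among the submanifolds satisfying $(*)$, choose $T$ so as to minimize first the sum of the squares of the genera of the components of $\partial T$, and then the number of these components.

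A sphere component of $\partial T$ bounds a ball in $Y$, which cannot contain $T$ because $B\ne1$. Adding the ball to $T$ preserves $(*)$ and contradicts minimality. So $\partial T$ has no sphere component.

Suppose that $\partial T$ has a compressing disk $D$. If $D$ lies outside $T$, let $T'$ be obtained by attaching a $2$-handle along $D$. Then $\pi_1(T)\to\pi_1(T')$ is onto, and $T'$ satisfies $(*)$. If $D\subset T$, cut $T$ along $D$. This exhibits $\pi_1(T)$ as a free product. By the Kurosh subgroup theorem, $B_T$ lies in the image of $\pi_1(T')$ for some component $T'$ of the cut manifold and some base path in $T$. Again $T'$ satisfies $(*)$. In both cases the sum of the squares of the genera decreases, a contradiction. So $\partial T$ is incompressible, by the Loop Theorem.
\end{proof}

\begin{proposition}\label{carrier}
Let $Y$ be simple, and let $A\le\pi_1(Y)$ be finitely generated and freely indecomposable. Then there exist an admissible submanifold $Z$ of $Y$, and a $Z$-subgroup $L$ containing $A$, such that $A$ is q-normal in $L$.
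\end{proposition}

\begin{proof}
Let $G$ uniformize $Y$. We first prove:

\begin{claim}\label{onestep}
There exist an admissible submanifold $Z$ and a $Z$-subgroup $L$ such that $A\le L\le\langle\calC_G(A)\rangle$.
\end{claim}

Suppose that $Y$ is closed and that $A$ either has finite index or is a virtual fiber group. Then $A$ contains the commutator subgroup of a finite-index subgroup $G_0\le G$. For each $g\in G$, the group $A\cap{}^gA$ contains the commutator subgroup of the non-abelian group $G_0\cap{}^gG_0$. So $\calC_G(A)=G$, and both \ref{onestep} and the proposition hold with $Z=Y$.

In the remaining cases $A$ is convex cocompact and $\Omega(A)\ne\emptyset$, by (K2). Set $W=\langle\calC_G(A)\rangle$, and take $K$ and $\tK$ from Lemma \ref{core}. Apply Lemma \ref{proper} to the closed $1$-neighborhood of $\tK$. By part (a), the distance from $\tK$ to $g\tK$, which depends only on $AgA$, is at least $1$ for all but finitely many double cosets. By part (b) and Lemma \ref{disjoint}, this distance is positive whenever $g\notin\calC_G(A)$. Hence for some $\varepsilon>0$, the open $\varepsilon$-neighborhood $E$ of $\tK$ satisfies $E\cap gE=\emptyset$ for all $g\in G-W$.

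Let $O$ be the image of $E$ in $\inter Y$. The open set $WE$ is disjoint from its translates by the elements of $G-W$. So the component of the preimage of $O$ that contains $\tK$ has its stabilizer in $W$. Choose a compact, connected $3$-manifold $T\subset O$ containing the image of $K$. Then $T$ has Property $(*)$ of Lemma \ref{compress}, with $B=A$ and with $B_T$ the image of $\pi_1(K)$ in $\pi_1(T)$. That lemma now gives \ref{onestep}.

If $g\in\calC_G(A)$, then the convex hull of $\Lambda(A)$ meets its image under $g$, since both contain the axis of an element of $A\cap{}^gA$. So by Lemma \ref{proper}, $\calC_G(A)$ consists of finitely many double cosets of $A$. Choose an admissible $Z$ and a $Z$-subgroup $L\ge A$ for which $\calC_L(A)$ contains the fewest double cosets. Applying \ref{onestep} to the simple manifold $Z$, we obtain an admissible $Z'$ and a $Z'$-subgroup $L'$ with
$$A\le L'\le\langle\calC_L(A)\rangle\le L.$$
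We have $\calC_{L'}(A)\subset\calC_L(A)$, and by minimality these sets are equal. Hence $L'$ is generated by $\calC_{L'}(A)$, and the proposition holds for $Z'$ and $L'$.
\end{proof}

\section{Cocycles and intersections of conjugates}\label{cocycles}

In this section and the next, $G$ is a group uniformizing a simple $3$-manifold.

\begin{para}\label{affiliated}
Let $\calN(G)$ denote the group von Neumann algebra of $G$, and $\calU(G)$ the algebra of operators affiliated with it. There are inclusions of $\calN(G)$-bimodules
$$\calN(G)\subset\ell^2(G)\subset\calU(G),$$
which are compatible with the inclusions induced by a subgroup $B\le G$. We use the following facts; see \cite[Chapter 8]{Lueck} and \cite[Sections 2--4]{PT}.
\begin{enumerate}[({U}1)]
\item $\calU(G)$ is the Ore localization of $\calN(G)$ at its non-zero-divisors. It is von Neumann regular, so that the kernel and image of a homomorphism between finitely generated projective modules are direct summands. The same holds for any subgroup in place of $G$.
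\item If $c$ has infinite order, then $1-c$ is invertible in $\calU(\langle c\rangle)$.
\item The von Neumann dimension of finitely generated projective $\calU(G)$-modules is additive, and vanishes only for the zero module.
\item For an infinite subgroup $H\le G$, let $Z^1(H)$ denote the right $\calU(G)$-module of maps $\delta:H\to\calU(G)$ such that $\delta(gh)=\delta(g)+g\delta(h)$. Then $\dim Z^1(H)=1+b_1^{(2)}(H)$.
\end{enumerate}
Lott and L\"uck \cite[Theorem 0.1]{LL} showed, given geometrization, that $b_1^{(2)}=\chibar$ for compact, orientable, irreducible $3$-manifolds with infinite fundamental group. Let $H\le G$ be non-trivial and finitely generated. By (K5), $H$ is the fundamental group of such a manifold. In particular it is finitely presented, so $Z^1(H)$ is the kernel of a map between finitely generated free modules. Thus $Z^1(H)$ is finitely generated projective, and
\begin{equation}\label{dimension}
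\dim Z^1(H)=1+\chibar(H).
\end{equation}

A cocycle $\delta\in Z^1(H)$ defines an action of $H$ on $\calU(G)$, in which $g$ acts by $u\mapsto gu+\delta(g)$. By (U2), each $c\ne1$ has exactly one fixed point, namely
$$x_\delta(c)=(1-c)^{-1}\delta(c).$$
By uniqueness, for $g\in H$ we have
\begin{equation}\label{equivariance}
x_\delta(gcg^{-1})=g\,x_\delta(c)+\delta(g).
\end{equation}
\end{para}

The inequality in the next lemma is a special case of a theorem of Peterson and Thom \cite[Section 5]{PT}. We shall also need the case of equality.

\begin{lemma}\label{extend}
Let $1\ne B\le H\le G$ be finitely generated groups, with $B$ q-normal in $H$. Then $\chibar(H)\le\chibar(B)$. If equality holds, every element of $Z^1(B)$ extends to an element of $Z^1(H)$.
\end{lemma}

\begin{proof}
Suppose that $\delta\in Z^1(H)$ vanishes on $B$. For $g\in\calC_H(B)$, choose $c\ne1$ such that $c$ and $gcg^{-1}$ lie in $B$. Both have fixed point $0$, so $\delta(g)=0$ by (\ref{equivariance}). Hence $\delta=0$, and the restriction map $Z^1(H)\to Z^1(B)$ is injective. By (U1) and (\ref{dimension}), its cokernel is finitely generated projective of dimension $\chibar(B)-\chibar(H)$. Both assertions follow from (U3).
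\end{proof}

\begin{lemma}\label{independent}
If $B\le G$ and $g,h\in G-B$, then $\calU(B)\cap(g\,\calU(B)+h\,\calU(B))=0$.
\end{lemma}

\begin{proof}
Suppose that $u_0=gu_1+hu_2$ with $u_i\in\calU(B)$. By (U1) there is an $s\in\calN(B)$, invertible in $\calU(B)$, such that each $u_is$ lies in $\calN(B)\subset\ell^2(B)$. The element $u_0s\in\ell^2(G)$ is supported in $B$, and also in $gB\cup hB$. So $u_0s=0$, and $u_0=0$.
\end{proof}

\begin{lemma}\label{separate}
Let $B\le G$ satisfy $\Omega(B)\ne\emptyset$, and let $c_1,c_2\in B$ be non-commuting elements. Then there is a cocycle $\delta:B\to\ell^2(B)$ with $x_\delta(c_1)\ne x_\delta(c_2)$.
\end{lemma}

\begin{proof}
Choose a Lipschitz function $f:S^2\to\mathbf R$ taking different values at the two fixed points of $c_1$. Fix $z\in\Omega(B)$, and define $\phi:B\to\mathbf R$ by $\phi(b)=f(b^{-1}z)$. The group $B$ acts on functions by $(a\phi)(b)=\phi(a^{-1}b)$. Set $\delta(a)=a\phi-\phi$. Then $\delta$ satisfies the cocycle identity, and
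$$\delta(a)(b)=f(b^{-1}az)-f(b^{-1}z).$$
If $z$ and $az$ lie in different components of $\Omega(B)$, we cannot estimate this along a path in $\Omega(B)$. We use instead the identity
\begin{equation}\label{chordal}
|\gamma w-\gamma z|^2=|\gamma'(w)|\,|\gamma'(z)|\,|w-z|^2,
\end{equation}
valid for any M\"obius transformation $\gamma$, where distances are chordal and derivatives are spherical. For each $w\in\Omega(B)$ we have the classical estimate
\begin{equation}\label{poincare}
\sum_{b\in B}|b'(w)|^2<\infty.
\end{equation}
To recall the reason, take a round disk $D$ centered at $w$ whose $B$-translates are pairwise disjoint. These are round disks of finite total area, so $\sum_b(\diam bD)^2<\infty$. By the Cauchy estimate, $|b'(w)|$ is at most a constant times $\diam bD$ for all but finitely many $b$.

Taking $w=az$ in (\ref{chordal}), and using (\ref{poincare}) and the Cauchy--Schwarz inequality, we find that $\delta(a)\in\ell^2(B)$.

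Suppose that $x_\delta(c_1)=x_\delta(c_2)=u\in\calU(B)$. The group $\langle c_1,c_2\rangle$ is non-elementary, hence non-amenable, so it has no almost invariant vectors in $\ell^2(B)$. This means that
$$\Delta=\sum_{i=1}^2(1-c_i^{-1})(1-c_i)$$
is invertible in $\calN(B)$. Since $\Delta u=\sum_i(1-c_i^{-1})\delta(c_i)$ lies in $\ell^2(B)$, so does $u$.

The equation $u=c_1u+\delta(c_1)$ now says that the function $u+\phi$ on $B$ is $c_1$-invariant. So $u(c_1^m)+f(c_1^{-m}z)$ is independent of $m\in\ZZ$. Letting $m\to\pm\infty$, we find that $f$ takes the same value at the two fixed points of $c_1$, a contradiction.
\end{proof}

\begin{definition}\label{tight}
A finitely generated, freely indecomposable subgroup $B\le G$ is \emph{tight} if $\chibar(\langle B,g,h\rangle)=\chibar(B)$ for all $g,h\in\calC_G(B)$. We allow $g=h$.
\end{definition}

\begin{proposition}\label{triangles}
Let $B\le G$ be tight, with $\chibar(B)>0$. Then:
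\begin{enumerate}[(a)]
\item $B$ is convex cocompact, and $\Omega(B)\ne\emptyset$.
\item If $g,h\in G-B$ and ${}^gB\cap{}^hB\ne1$, then every element of $B\cap{}^gB$ commutes with every element of $B\cap{}^hB$.
\item For every $g\in G-B$, the group $B\cap{}^gB$ is cyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $B$ is a virtual fiber group. In the notation of (K2), let $g\in G_0$ generate $G_0/B_0$. Then $g\in\calC_G(B)$, and $\langle B,g\rangle$ has finite index in the closed manifold group $G$. So $\chibar(\langle B,g\rangle)=0$, contradicting tightness. Hence $B$ is convex cocompact. Since $\chibar(B)>0$, the manifold $X_B$ is not closed. This proves (a).

For (b), suppose that $c_1\in B\cap{}^gB$ and $c_2\in B\cap{}^hB$ do not commute. In particular they are non-trivial, so $g,h\in\calC_G(B)$. Let $\delta$ be given by Lemma \ref{separate}. By tightness and Lemma \ref{extend}, $\delta$ extends to a cocycle on $H=\langle B,g,h\rangle$ with values in $\calU(G)$. Write $x=x_\delta$. For every non-trivial $c\in B$ we have $x(c)\in\calU(B)$. It follows from (\ref{equivariance}) that
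$$x(c)-x(c')\in k\,\calU(B)\quad\text{whenever }k\in H\text{ and }c,c'\in{}^kB-\{1\}.$$
Choose a non-trivial $c_3\in{}^gB\cap{}^hB$. Then
$$x(c_1)-x(c_2)=\big(x(c_1)-x(c_3)\big)+\big(x(c_3)-x(c_2)\big).$$
The left side lies in $\calU(B)$, and the right side lies in $g\,\calU(B)+h\,\calU(B)$. By Lemma \ref{independent} we have $x(c_1)=x(c_2)$, contrary to the choice of $\delta$.

Taking $h=g$ in (b) shows that $B\cap{}^gB$ is abelian, and (c) follows from (K1).
\end{proof}

\section{Counting shared axes}\label{axes}

Throughout this section $B$ is a tight subgroup of $G$ with $\chibar(B)>0$. We set $\Lambda=\Lambda(B)$, $\Omega=\Omega(B)$ and $\Sigma=\Omega/B$. By Proposition \ref{triangles} and (K3), $\Lambda$ is connected, and $\Sigma$ is the boundary of the simple manifold $X_B$.

\begin{definition}
A maximal cyclic subgroup $C$ of $G$ is \emph{shared} if $C\cap B\cap{}^gB\ne1$ for some $g\in G-B$. Note that $B$ acts by conjugation on the set of shared subgroups.
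\end{definition}

\begin{lemma}\label{count}
There are at most $3\chibar(B)$ classes of shared subgroups under conjugation by $B$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_n$ be shared subgroups, no two of which are conjugate under $B$. Set $B_i=B\cap C_i$, and choose $g_i\in G-B$ with $B_i\cap{}^{g_i}B\ne1$. By Proposition \ref{triangles}(c), $B\cap{}^{g_i}B$ is a finite-index subgroup of $B_i$. By (K4) we therefore have $\Lambda\cap g_i\Lambda=\Fix C_i$. Set
$$E_i=\bigcup_{b\in B_i}bg_i\Lambda\quad\text{and}\quad E_i^\circ=E_i-\Fix C_i.$$
The union has finitely many distinct terms, each connected and containing $\Fix C_i$. So $E_i$ is compact and connected, and $E_i^\circ$ is a non-empty $B_i$-invariant subset of $\Omega$. The quotient $E_i^\circ/B_i$ is closed in the torus $(S^2-\Fix C_i)/B_i$, and is therefore compact. We claim:

\begin{claim}\label{apart}
If $b\in B$ and $E_i^\circ\cap bE_j^\circ\ne\emptyset$, then $i=j$ and $b\in B_i$.
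\end{claim}

Indeed, there are then $g\in B_ig_i$ and $h\in bB_jg_j$ with $g\Lambda\cap h\Lambda\ne\emptyset$. Neither $g$ nor $h$ lies in $B$, and ${}^gB\cap{}^hB\ne1$ by (K4). The groups $B\cap{}^gB$ and $B\cap{}^hB$ contain non-trivial elements of $C_i$ and ${}^bC_j$ respectively. These elements commute by Proposition \ref{triangles}(b), so $C_i={}^bC_j$. Hence $i=j$, and $b\in C_i$ by (K1). This proves \ref{apart}.

By \ref{apart}, the local homeomorphism $\coprod_i\Omega/B_i\to\Sigma$ is injective on the compact set $\coprod_iE_i^\circ/B_i$. It is therefore injective on some open neighborhood $\coprod_iO_i$ of that set. Next we claim:

\begin{claim}\label{curve}
Each $O_i$ contains a simple closed curve which does not lift to a closed curve in $\Omega$.
\end{claim}

Suppose not. The first homology of $O_i$ is generated by simple closed curves, and the covering group $B_i$ of $\Omega\to\Omega/B_i$ is abelian. So this covering has a section over $O_i$. The image of $E_i^\circ/B_i$ under the section is a non-empty, compact, open subset of $E_i^\circ$. It is then a proper subset of $E_i$ which is both open and closed, contradicting connectedness. This proves \ref{curve}.

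The curves given by \ref{curve} project to pairwise disjoint simple closed curves $\alpha_1,\dots,\alpha_n$ in $\Sigma$. In $\pi_1(X_B)=B$, the curve $\alpha_i$ represents the conjugacy class of a non-trivial element of $B_i$. So the $\alpha_i$ are essential, and no two are parallel. Every component of $\Sigma$ has genus at least $2$, and hence $n\le\frac32\chibar(\Sigma)=3\chibar(B)$.
\end{proof}

\begin{proposition}\label{generate}
If $B$ is q-normal in $G$, then $d(G|B)\le3\chibar(B)$.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_n$ represent all the $B$-conjugacy classes of shared subgroups, so that $n\le3\chibar(B)$. For each $i$, let $j(i)$ be the least index such that $C_{j(i)}$ is conjugate to $C_i$ in $G$. If $j(i)=i$, let $h_i$ be a generator of $C_i$. Otherwise let $h_i\in G$ conjugate $C_{j(i)}$ to $C_i$. Set $H=\langle B,h_1,\dots,h_n\rangle$. Then $H$ contains every shared subgroup, and two shared subgroups that are conjugate in $G$ are conjugate in $H$.

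Let $g\in\calC_G(B)-B$, and let $C$ be a maximal cyclic subgroup of $G$ meeting $B\cap{}^gB$ non-trivially. Both $C$ and $g^{-1}Cg$ are shared, so $g^{-1}Cg=h^{-1}Ch$ for some $h\in H$. Then $gh^{-1}$ normalizes $C$, and hence $gh^{-1}\in C\le H$. Thus $H$ contains $\calC_G(B)$, and $H=G$.
\end{proof}

\section{The proof of the main theorem}\label{proof}

We begin with the result stated in the introduction as Theorem C.

\begin{theorem}\label{structure}
Let $Y$ be simple, and let $A\le\pi_1(Y)$ be finitely generated and freely indecomposable. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item There exist an admissible submanifold $Z$ and a $Z$-subgroup $L\ge A$ such that $\chibar(Z)\le\chibar(A)$ and $d(L|A)\le3\chibar(A)$.
\item $Y$ is closed, and there is a finite-index subgroup $B\ge A$ of $\pi_1(Y)$ with $d(B|A)\le2\chibar(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
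Let $Z$ and $L$ be given by Proposition \ref{carrier}. Identify $L$ with a Kleinian group uniformizing $Z$, so that Sections \ref{cocycles} and \ref{axes} apply with $L$ in the role of $G$. Since $A$ is q-normal in $L$, Lemma \ref{extend} gives $\chibar(Z)\le\chibar(A)$.

Consider the finitely generated, freely indecomposable groups $B$ with $A\le B\le L$ and
\begin{equation}\label{budget}
d(B|A)\le2\big(\chibar(A)-\chibar(B)\big).
\end{equation}
The group $A$ is one of these, and all of them satisfy $\chibar(B)\ge0$ by (K5). Choose one for which $\chibar(B)$ is least.

We claim that $B$ is tight in $L$. Let $g,h\in\calC_L(B)$, and set $B'=\langle B,g,h\rangle$. By Lemmas \ref{indec} and \ref{extend}, $B'$ is freely indecomposable and $\chibar(B')\le\chibar(B)$. Also $d(B'|A)\le d(B|A)+2$. If we had $\chibar(B')<\chibar(B)$, then $B'$ would satisfy (\ref{budget}), contradicting the choice of $B$. This proves the claim.

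If $\chibar(B)=0$, then by (K5) the manifold $Z$ is closed and $B$ has finite index in $L$. In this case $Z=Y$, and (\ref{budget}) gives (ii).

Suppose that $\chibar(B)>0$. Since $\calC_L(B)\supset\calC_L(A)$, the group $B$ is q-normal in $L$. Proposition \ref{generate} and (\ref{budget}) give
$$d(L|A)\le3\chibar(B)+2\big(\chibar(A)-\chibar(B)\big)=2\chibar(A)+\chibar(B).$$
Since (\ref{budget}) implies $\chibar(B)\le\chibar(A)$, we obtain (i).
\end{proof}

The following theorem contains Theorem A.

\begin{theorem}\label{main}
Let $Y$ be simple, let $A\le\pi_1(Y)$ be finitely generated and freely indecomposable, and let $p$ be a prime. Write $\eta=\rk_p(A)$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\partial Y\ne\emptyset$;
\item $Y$ is closed and $\rk_p(Y)\ge\max(3,4\eta-2)$;
\item $Y$ is closed, $A$ has infinite index, and $\rk_p(Y)>\eta+3\chibar(A)$.
\end{enumerate}
Then there exist an admissible submanifold $Z$ with $\partial Z\ne\emptyset$, and a $Z$-subgroup $L\ge A$, such that
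\begin{itemize}
\item $1\le\chibar(Z)\le\chibar(A)\le\eta-1$;
\item $d(L|A)\le3\chibar(A)$; and
\item $\rk_p(Z)\le\eta+3\chibar(A)\le4\eta-3$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\max(3,4\eta-2)\ge\max(3,\eta+2)$. So in Case (b), $A$ has infinite index by Proposition \ref{SW}. In all three cases (K5) now gives
\begin{equation}\label{chieta}
1\le\chibar(A)\le\eta-1.
\end{equation}
Hence $\eta+3\chibar(A)\le4\eta-3$. In particular (b) implies (c), and we may assume that (a) or (c) holds.

Suppose that Alternative (ii) of Theorem \ref{structure} holds. Then we are in Case (c), and the finite-index subgroup $B$ satisfies $\rk_p(B)\le\eta+2\chibar(A)$. By (\ref{chieta}),
$$\rk_p(Y)\ge\eta+3\chibar(A)+1\ge\max(3,\rk_p(B)+2),$$
which contradicts Proposition \ref{SW}.

So Alternative (i) holds, and provides $Z$ and $L$. By \ref{notation} we have $\rk_p(Z)\le\eta+3\chibar(A)$. If $\partial Z$ were empty, $Y$ would be closed and equal to $Z$, contradicting (c). Thus $\partial Z\ne\emptyset$, and $\chibar(Z)\ge1$ by \ref{admissible}.
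\end{proof}

\begin{remark}
The most precise form of the main theorem of \cite{GS} bounds $\rk_2(Z)$ by $3\eta^2-4\eta-3\chibar(Z)^2+3\chibar(Z)+1$. For $1\le\chibar(Z)\le\eta-1$ this quantity is at least $5\eta-5$, which is at least $4\eta-3$. So Theorem \ref{main} implies that form as well.
\end{remark}

Recall that a group is \emph{$k$-free} if all its subgroups of rank at most $k$ are free. The interest of the next corollary lies in the case of odd $p$, since for $p=2$ the results of \cite{CS} require less homology.

\begin{corollary}\label{kfree}
Let $k\ge3$, and let $Y$ be a closed, simple $3$-manifold with $\rk_p(Y)\ge4k-5$ for some prime $p$. Then either $\pi_1(Y)$ is $k$-free, or $Y$ contains a closed, connected, orientable, incompressible surface of genus at most $k-1$.
\end{corollary}

\begin{proof}
If $\pi_1(Y)$ is not $k$-free, then by Grushko's theorem it has a freely indecomposable subgroup $A$ of rank at most $k$. Since $4k-5\ge k+2$, Proposition \ref{SW} shows that $A$ has infinite index. A compact core for $A$ then has non-empty boundary and collapses to a $2$-complex, so $A$ has a presentation of deficiency $\chibar(A)+1$. By a theorem of Magnus \cite{Magnus}, a group that has a presentation of deficiency $m$ and can be generated by $m$ elements is free. Hence $\chibar(A)\le k-2$, and $\rk_p(A)+3\chibar(A)\le4k-6$. Case (c) of Theorem \ref{main} gives an admissible $Z$ with $1\le\chibar(Z)\le k-2$. Any component of $\partial Z$ is a surface of the required kind.
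\end{proof}

\section{Extremal examples}\label{examples}

Fix a prime $p$ and an integer $\eta\ge2$, and set $s=2\eta-2$ and $n=3\eta-3$. The group $A$ will be obtained from the fundamental group of a handlebody of genus $\eta$ by adjoining roots to the $n$ curves of a pants decomposition. In the ambient manifolds these $n$ roots will all be conjugate to the $p$-th power of a single element. Any submanifold carrying $A$ will be forced to carry that element and the conjugating elements too.

\begin{para}\label{pants}
Take oriented pairs of pants $Q_1,\dots,Q_s$. List their $3s=2n$ boundary circles as $\beta_1,\dots,\beta_{2n}$, with indices modulo $2n$, in such a way that $\beta_j$ and $\beta_{2s-j}$ lie in $Q_j$ for $1\le j\le s$. Form a closed oriented surface $S$ by joining $\beta_i$ to $\beta_{i+1}$ with an annulus for each odd $i$. Form $S'$ in the same way using the even $i$. For $1\le j<s$, the annuli with indices $j$ and $2s-j-1$ both join $Q_j$ to $Q_{j+1}$, and these indices have opposite parity. So $S$ and $S'$ are connected, and have genus $\eta$.

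Let $\gamma_1,\dots,\gamma_n$ be the cores of the annuli in $S$. We identify $S$ with the boundary of a handlebody $J$ so that:

\begin{claim}\label{busting}
Each $\gamma_i$ is trivial in $H_1(J;\FF_p)$, and meets the boundary of every essential disk in $J$.
\end{claim}

To do this, begin with an identification in which the $\gamma_i$ bound disks. By \cite{Hempel} and \cite[Theorem 1.1]{AS}, there is a homeomorphism $h$ of $\partial J$ such that the distance in the curve complex between the set of disk boundaries and its image under $h^m$ tends to infinity with $m$. Modify the identification by $h^m$, where $m$ is large and $h^m$ acts trivially on $H_1(\partial J;\FF_p)$. We identify $S'$ with the boundary of a handlebody $J'$ in the same way.

Let $M$ be obtained by gluing $J$ to $J'$ by the identity map of $Q_1\cup\dots\cup Q_s$. Then $M$ is orientable. Its boundary is a cyclic chain of $2n$ annuli, hence a torus. By \ref{busting}, $H_1(Q_j;\FF_p)$ maps trivially to the homology of both handlebodies. The Mayer--Vietoris sequence gives
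\begin{equation}\label{rankM}
\rk_p(M)=2\eta+(s-1)=4\eta-3.
\end{equation}
\end{para}

\begin{para}\label{hyperbolic}
By \ref{busting}, the annuli and the pairs of pants in $S$ are $\pi_1$-injective in $J$. Consider a properly embedded annulus in $J$ whose boundary curves are parallel to curves $\gamma_i$. If it were not boundary-parallel, a boundary compression would turn it into an essential disk missing some $\gamma_i$, contrary to \ref{busting}. Since no two of the $\gamma_i$ are parallel in $S$, the Annulus Theorem now shows that $J$, with its $n$ annuli, is a pared manifold. By Thurston's theorem \cite{Morgan}, $J$ has a geometrically finite structure whose cusps correspond exactly to the $\gamma_i$. The convex core is bounded by totally geodesic thrice-punctured spheres. It is three-dimensional, since by \ref{busting} the pared manifold is not the product of a pair of pants with an interval. The same applies to $J'$.

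Every homeomorphism between thrice-punctured spheres is isotopic to an isometry. So the two convex cores can be glued to give a complete hyperbolic structure of finite volume on $\inter M$, in which the $Q_j$ are totally geodesic. Write $\inter M=\HH^3/\Gamma$ and $F=\pi_1(J)\le\Gamma$.

Orient the $\gamma_i$ coherently on the torus $\partial M$, and use base paths in $J$ to regard them as elements of $F$. Let $\xi_i$ be the fixed point of $\gamma_i$. The $\xi_i$ lie in distinct $F$-orbits, and the stabilizer of $\xi_i$ in $F$ is $\langle\gamma_i\rangle$. The stabilizer of $\xi_1$ in $\Gamma$ has a basis $\gamma_1,t$. Choose $g_1=1,g_2,\dots,g_n\in\Gamma$ with $\gamma_i=g_i\gamma_1g_i^{-1}$, where $g_i$ is represented by a loop made up of the base path to $\gamma_i$, an arc in $\partial M$, and the reverse of the base path to $\gamma_1$. Set
$$r_i=g_it^pg_i^{-1},\qquad P_i=\langle\gamma_i,r_i\rangle\cong\ZZ^2,\qquad\widehat A=\langle F,r_1,\dots,r_n\rangle\le\Gamma.$$
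\end{para}

\begin{lemma}\label{cusped}
The group $\widehat A$ is obtained from $F$ by amalgamating $P_i$ along $\langle\gamma_i\rangle$ for $i=1,\dots,n$. It is geometrically finite, and has exactly $n$ conjugacy classes of maximal parabolic subgroups, represented by $P_1,\dots,P_n$.
\end{lemma}

\begin{proof}
The $Q_j$ lift to a family of disjoint hyperbolic planes. Let $T$ be the dual tree, and let $v$ be the vertex corresponding to $F$. For a parabolic fixed point $\xi$ of $\Gamma$, the planes having $\xi$ as an ideal point are the edges of a line $\ell(\xi)\subset T$. The lines $\ell(\xi_i)$ pass through $v$, and $r_i$ translates $\ell(\xi_i)$ through a distance $2np\ge12$, while $\gamma_i$ fixes it pointwise. Two disjoint planes have at most one common ideal point. Hence the lines belonging to distinct points have at most one common edge.

Let $A^*$ be the abstract amalgam, $T^*$ its Bass--Serre tree, and $\rho:A^*\to\widehat A$ the natural surjection. To a vertex $aF$ of $T^*$ assign the vertex $\rho(a)v$ of $T$, and to a vertex $aP_i$ assign the line $\rho(a)\ell(\xi_i)$. Distinct neighbors of $aF$ are assigned distinct lines through $\rho(a)v$. Distinct neighbors of $aP_i$ are assigned vertices of $\rho(a)\ell(\xi_i)$ at distance at least $12$. So a reduced path in $T^*$, either bi-infinite or with cosets of $F$ as endpoints, determines a chain of segments in $T$ of length at least $12$, in which consecutive segments overlap in at most one edge. Cancelling the overlaps leaves a geodesic that contains at least $10$ edges of each segment.

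It follows that $\rho(a)v\ne v$ when $a\notin F$, so $\rho$ is an isomorphism. It also follows that if $a$ has an axis in $T^*$, then $\rho(a)$ has an axis in $T$ which shares more than one edge with each of two distinct lines $\ell(\xi)$. This axis is not itself one of the lines $\ell(\xi)$, so $\rho(a)$ is not parabolic. Thus every parabolic element of $\widehat A$ is conjugate in $\widehat A$ into $F$ or some $P_i$, and in either case into some $P_i$.

The only vertex of $T^*$ fixed by $r_i$ is $P_i$. The stabilizer of $\xi_i$ in $\widehat A$ centralizes $r_i$, and so equals $P_i$. For the same reason no two of the $P_i$ are conjugate. Finally, by tameness and the covering theorem, a finitely generated subgroup of the lattice $\Gamma$ is either geometrically finite or a virtual fiber group. The latter is impossible for $\widehat A$, which contains $\ZZ^2$.
\end{proof}

\begin{para}\label{filling}
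Let $q\ge2$ be an integer prime to $p$. Let $Y_1=M\cup V$ be the Dehn filling of $M$ in which the solid torus $V$ has meridian $\mu=t^{pq}\gamma_1^{-1}$, and set $Y_0=J\cup V\subset Y_1$. Thus $Y_0$ is obtained by gluing $J$ to $V$ along $n$ annuli, each winding $pq$ times around $V$, and
\begin{equation}\label{presentation}
\pi_1(Y_0)=\langle F,t,g_2,\dots,g_n\mid g_it^{pq}g_i^{-1}=\gamma_i,\ 1\le i\le n\rangle.
\end{equation}
Since $Y_1$ is obtained from $Y_0$ by attaching the handlebody $J'$ along its entire boundary, $\pi_1(Y_0)\to\pi_1(Y_1)$ is onto.

Let $N$ be obtained from $J$ by attaching $n$ separate solid tori $V_1,\dots,V_n$, where $V_i$ is attached along the annulus with core $\gamma_i$, and this annulus winds $q$ times around $V_i$. Set
$$A=\pi_1(N)=\langle F,r_1,\dots,r_n\mid r_i^q=\gamma_i,\ 1\le i\le n\rangle.$$
Sending $r_i$ to $g_it^pg_i^{-1}$ defines homomorphisms from $A$ to $\pi_1(Y_0)$ and $\pi_1(Y_1)$.

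Since $q$ is prime to $p$, we have $\rk_p(A)=\eta$. By \ref{busting}, the relations in (\ref{presentation}) are trivial in mod $p$ homology, so $\rk_p(Y_0)=\eta+n$. Likewise $\mu$ is trivial in $H_1(M;\FF_p)$. With (\ref{rankM}) this gives
\begin{equation}\label{ranks}
\rk_p(A)=\eta,\qquad\rk_p(Y_0)=\rk_p(Y_1)=4\eta-3,\qquad\chibar(Y_0)=\eta-1.
\end{equation}
\end{para}

\begin{lemma}\label{injects}
If $q$ is sufficiently large, then $N$, $Y_0$ and $Y_1$ are simple, $A$ is freely indecomposable, and $A$ maps injectively to $\pi_1(Y_0)$ and $\pi_1(Y_1)$.
\end{lemma}

\begin{proof}
Let $\widehat N$ be the closed $1$-neighborhood of the convex core of $\HH^3/\widehat A$. By Lemma \ref{cusped}, it is the union of a compact set and $n$ rank-two cusp neighborhoods. So there is a horospherical cusp neighborhood $U\subset\inter M$, independent of $q$, whose preimage in $\widehat N$ consists of $n$ cusp neighborhoods, each covering $U$ with degree $p$.

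For large $q$ the slope $\mu$ has length greater than $2\pi$ on $\partial U$. By the Gromov--Thurston $2\pi$ theorem \cite{BH}, $Y_1$ then has a negatively curved metric, obtained from that of $\inter M$ by replacing $U$ with a solid torus. In particular $Y_1$ is simple. Since $g_i\mu g_i^{-1}=r_i^q\gamma_i^{-1}$ lies in $P_i$, each of the $n$ coverings of $\partial U$ extends over this solid torus. Replacing the cusp neighborhoods in $\widehat N$ by the resulting solid tori gives a compact manifold with convex boundary, together with a local isometry from it to $Y_1$. By Lemma \ref{cusped}, its fundamental group is $A$. By convexity, each non-trivial element of this group is represented by a geodesic loop. The image of that loop is a geodesic loop in $Y_1$, and so is essential. Hence $A\to\pi_1(Y_1)$ is injective, and therefore so is $A\to\pi_1(Y_0)$.

Each of $N$ and $Y_0$ is a union of handlebodies along $\pi_1$-injective annuli, and so is irreducible. Suppose that its boundary has a compressing disk, and choose one meeting the gluing annuli minimally. The intersection consists of spanning arcs of the annuli. Either the disk itself or an outermost subdisk is then an essential disk, in $J$ or in one of the solid tori, whose boundary meets $\bigcup\gamma_i$ at most once. In $J$ this contradicts \ref{busting}, as $n\ge3$. In a solid torus it contradicts $q\ge2$. So $N$ and $Y_0$ are boundary-irreducible. By Kneser's conjecture, as proved by Stallings \cite[Theorem 7.1]{HempelBook}, the non-cyclic group $A$ is freely indecomposable.

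It remains to exclude $\ZZ^2$ from $\pi_1(Y_0)$, and hence from $A$. In the Bass--Serre tree of (\ref{presentation}) the vertex stabilizers are free. Two distinct edges at a vertex of type $F$ have trivially intersecting stabilizers, since these are distinct maximal parabolic subgroups of $F$. So no non-trivial element fixes a line pointwise. But in any action of $\ZZ^2$ on a tree without inversions, either the group fixes a vertex or some non-trivial element fixes a line pointwise.
\end{proof}

We now fix such a $q$, regard $A$ as a subgroup of $\pi_1(Y_0)$ and of $\pi_1(Y_1)$, and set $r=r_1\in A$.

\begin{lemma}\label{nonperipheral}
Let $X$ be a simple $3$-manifold with an identification $\pi_1(X)=A$. Then $r$ is not freely homotopic into $\partial X$.
\end{lemma}

\begin{proof}
Let $X_r$ be the covering space of $X$ with fundamental group $\langle r\rangle$. We use integer coefficients. By duality, $H_1(X_r,\partial X_r)\cong H^2_c(X_r)$. A homotopy equivalence $X\to N$ inducing the identity of $A$ lifts to a proper homotopy equivalence $X_r\to N_r$. So $H_1(X_r,\partial X_r)$ does not depend on $X$. Since $H_0(\partial X_r)$ is torsion-free, the torsion subgroup of $H_1(X_r,\partial X_r)$ is that of the cokernel of
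$$H_1(\partial X_r)\to H_1(X_r)=\ZZ.$$
If $r$ is homotopic into $\partial X$, this cokernel is zero. It therefore suffices to show that for $X=N$ the cokernel is $\ZZ/q\ZZ$.

The solid torus $V_1$ lifts to $N_r$, and $N_r=V_1\cup R$, where $V_1\cap R$ is the gluing annulus. By excision, $H_1(R,V_1\cap R)\cong H_1(N_r,V_1)=0$. So every loop in $R$ represents a multiple of $q$ in $H_1(N_r)$. One component of $\partial N_r$ contains the annulus $V_1\cap\partial N_r$, and all the others lie in $R$. That component is $\pi_1$-injective in $N_r$, so it is an open annulus. Its fundamental group is generated by the core of $V_1\cap\partial N_r$, which represents $\pm q$. Hence the image of $H_1(\partial N_r)$ is $q\ZZ$.
\end{proof}

Together with (\ref{ranks}) and Lemma \ref{injects}, the following result gives Theorem B.

\begin{theorem}\label{sharp}
Let $Y$ be $Y_0$ or $Y_1$, and let $Z$ be an admissible submanifold of $Y$ carrying $A$. Then $\pi_1(Z)\to\pi_1(Y)$ is an isomorphism. Consequently, if $Y=Y_0$ then $\chibar(Z)=\eta-1$ and $\rk_p(Z)=4\eta-3$; and if $Y=Y_1$ then $\partial Z=\emptyset$.
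\end{theorem}

\begin{proof}
Let $L$ be a $Z$-subgroup containing $A$. The group $\pi_1(Y)$ acts on the tree dual to the preimage of $\partial Z$ in the universal cover, and $L$ is the stabilizer of a vertex $w$.

Suppose that $r$ fixes an edge at $w$. Then $\partial Z\ne\emptyset$. If we identify $L$ with a group uniformizing $Z$, then $r$ stabilizes a component of $\Omega(L)$. It therefore stabilizes the component of $\Omega(A)$ containing that one. By (K2) and (K3) the manifold $X_A$ is simple, and we have shown that $r$ is homotopic into its boundary. This contradicts Lemma \ref{nonperipheral}.

So $w$ is the only vertex fixed by $r$. If $g\in\pi_1(Y)$ and $grg^{-1}\in L$, then $r$ fixes $g^{-1}w$, and hence $g\in L$. We have $trt^{-1}=r$ and $g_irg_i^{-1}=r_i\in A$. Thus $L$ contains $t$ and the $g_i$, as well as $F$. These generate $\pi_1(Y)$ by \ref{filling}, so $L=\pi_1(Y)$.

Since $Z$ and $Y$ are aspherical, they have the same Euler characteristic and homology. The remaining assertions follow from (\ref{ranks}) and \ref{admissible}.
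\end{proof}

\end{document}
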